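# Certified Mott Lobes for 1D Bosons in a Periodic Potential of Arbitrary Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Mott lobes of one-dimensional bosons with contact repulsion can be determined, in continuous space and in the thermodynamic limit, with a guaranteed error and at polynomial cost. A classical Monte Carlo algorithm returns the equation of state and both edges of any lobe to accuracy $\varepsilon$ in a time polynomial in $1/\varepsilon$. The guarantee holds at every coupling and lattice depth, including the tip of the lobe. It assumes neither Luttinger liquid theory nor a scaling form. The proof combines an optimal finite-size bound with a representation of ground-state energies by permanents.

*Introduction.—* A commensurate periodic potential can turn a repulsive Bose fluid into a Mott insulator. In one dimension (1D), field theory predicts that an arbitrarily shallow potential suffices once the repulsion is strong enough [1,2]. This pinning transition has been observed with ultracold atoms [3,4].

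The phase diagram between the sine-Gordon and Bose-Hubbard limits is known from simulations. Boéris *et al.* [4] obtained the first Mott lobe and the critical line by continuous-space quantum Monte Carlo (QMC) on up to 100 lattice periods. Astrakharchik *et al.* [5] found a consistent critical line, and Refs. [6,7] treat strong coupling and multiband effects. The QMC results depend on two steps that are checked empirically: convergence of the Markov chain, and extrapolation to infinite size.

Neither step can be taken for granted. For general translation-invariant spin chains, the existence of a spectral gap is undecidable [8], and the bulk gap can be certified from above but not from below [9]. Certified bounds on local observables exist [10], but have no computable convergence rate in general [9]. Provably efficient Monte Carlo methods are known for finite XY-type spin systems [11,12]. Rigorous Mott gaps are known in particular lattice models, such as hard-core bosons in a staggered potential [13] and the fermionic Hubbard model [14]. To our knowledge, no published result determines the Mott lobes of the continuous Bose gas with a controlled error.

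In this Letter, we control both steps for the model of Ref. [4]. The bulk Mott gap is thereby computable from above and from below, in polynomial time, throughout the phase diagram.

*Model and theoretical approach.—* We measure lengths in units of the lattice spacing $a$ and energies in units of $\hbar^2/2ma^2$, so that the recoil energy is $E_r=\pi^2$. For $M$ bosons on a ring of $N$ periods,

$$
H=\sum_{j=1}^M\big[-\partial_j^2+V(x_j)\big]+2c\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

Here $V(x)=V\sin^2(\pi x)$ and $c=mga/\hbar^2>0$, where $g$ is the contact coupling. The density is $n=M/N$ and the Lieb-Liniger parameter is $\gamma=c/n$.

Let $E_N(M)$ be the ground-state energy. The bulk energy density $e(n)=\lim E_N(M)/N$ exists and is convex. We denote its right and left derivatives by $\mu_+(n)$ and $\mu_-(n)$. The Mott lobe at integer filling $\nu$ is the region $\mu_-(\nu)<\mu<\mu_+(\nu)$, and the Mott gap is $\Delta=\mu_+-\mu_-$.

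Our main result is the following.

**Theorem 1.** *Let $C\ge2$. Take rational parameters $c\in[1/C,C]$ and $V\in[0,C]$, a density $n\in(0,C]$ with denominator $d$, and $\varepsilon,\delta\in(0,1)$.*

*(a) A classical randomized algorithm returns $e(n)$, $\mu_+(n)$ and $\mu_-(n)$ within $\varepsilon$, with probability at least $1-\delta$. Its running time is polynomial in $C$, $d$, $1/\varepsilon$, $\ln(1/\delta)$ and the input length.*

*(b) At integer filling, a time bound of the same form suffices to obtain both lobe edges within $\varepsilon$ at all $(c,V)\in[1/C,C]\times[0,C]$ simultaneously.*

Two estimates enter the proof. The first compares the bulk with the addition energies of a single ring,

$$
\mu_+^N=E_N(M+1)-E_N(M),\qquad \mu_-^N=E_N(M)-E_N(M-1).
$$

**Theorem 2.** *For all $c>0$, $V\ge0$ and $N,M\ge1$, with $n=M/N$,*

$$
0\le e(n)-\frac{E_N(M)}{N}\le\frac{nE_r}{3N^2}, \tag{2}
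$$

$$
-\frac{nE_r}{N}\le\mu_+(n)-\mu_+^N\le\frac{(n+1/N)E_r}{3N}, \tag{3}
$$

$$
-\frac{(n-1/N)E_r}{3N}\le\mu_-(n)-\mu_-^N\le\frac{nE_r}{N}. \tag{4}
$$

The errors depend on neither $c$ nor $V$. They involve no correlation length, so they remain small at the transition.

To prove Theorem 2, we view a ring of length $2N$ as two copies of a ring of length $N$, joined crosswise. A suitable rotation of the two copies keeps the repulsion free of signs, and different joinings can then be compared. Sums and differences of two copies go back to Ginibre [15]. Double covers were used for bipartite matchings by Csikvári [16], and the slow twist that we need is that of Lieb, Schultz and Mattis [17].

The second estimate concerns the ring itself.

**Theorem 3.** *A classical randomized algorithm returns $E_N(M)$ within $\varepsilon$, with probability at least $1-\delta$. Its running time is polynomial in $N$, $M$, $V$, $c$, $1/c$, $1/\varepsilon$, $\ln(1/\delta)$ and the input length.*

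Here we replace the repulsion by exclusion among many auxiliary channels. The path integral then becomes the permanent of a nonnegative matrix, which the Markov chain of Jerrum, Sinclair and Vigoda approximates efficiently [18]. Reducing a quantum partition function to matchings is an idea of Bravyi and Gosset [11].

Theorems 2 and 3 are proved in the Supplemental Material. We now deduce Theorem 1 and its consequences.

*Incommensurate transition.—* The density-driven (Mott-$\delta$) transitions occur at $\mu_\pm(\nu)$. To locate them, let $N$ be the smallest multiple of $d$ with $N\ge2nE_r/\varepsilon$. Since $1/N\le n$, each finite-size error in Theorem 2 is at most $\varepsilon/2$. By Theorem 3, we can compute $E_N(M-1)$, $E_N(M)$ and $E_N(M+1)$ within $\varepsilon/4$, each with failure probability $\delta/3$. This proves Theorem 1(a).

The same procedure gives the whole curve $n(\mu)$. One computes $\mu_\pm(M/N)$ for all $M\le CN$, and monotonicity encloses the curve between consecutive densities.

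The finite-size rate cannot be improved uniformly. For $V=0$ and $c\to\infty$, the Bose-Fermi mapping [19] gives

$$
E_N(M)=\frac{\pi^2M(M^2-1)}{3N^2},\qquad e(n)=\frac{\pi^2n^3}{3},\qquad \mu_\pm^N=\pi^2n^2\pm\frac{nE_r}{N}.
$$

These values saturate the upper bound in (2), the lower bound in (3) and the upper bound in (4).

*Commensurate transition.—* The interaction-driven (Mott-$U$) transition occurs where the lobe closes. With $M=\nu N$ and $\Delta_N=\mu_+^N-\mu_-^N$, Eqs. (3) and (4) give

$$
\Delta_N-\frac{2\nu E_r}{N}\;\le\;\Delta\;\le\;\Delta_N+\frac{2\nu E_r}{3N}. \tag{5}
$$

We first show that the lobe varies continuously with $p=(c,V)$. Changing the depth from $V$ to $V'$ shifts $E_N(M)$ by at most $M|V-V'|$. Raising $c$ to $c'$ multiplies it by a factor between $1$ and $c'/c$, because every term of (1) is nonnegative. A constant trial function gives $E_N(M)\le MV+cM(M-1)/N$.

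Hence, in the window of Theorem 1, the ring edges $\mu_\pm^N$ are Lipschitz in $p$ with constant $C'N$, where $C'$ is polynomial in $C$. Theorem 2 then yields, for every $N$,

$$
|\mu_\pm(\nu;p)-\mu_\pm(\nu;p')|\le\frac{2\nu E_r}{N}+C'N|p-p'|. \tag{6}
$$

Choosing $N=\lceil|p-p'|^{-1/2}\rceil$ shows that both edges are Hölder continuous with exponent $1/2$. A grid of spacing $\varepsilon^2/\mathrm{poly}(C)$ therefore determines them everywhere. Applying Theorem 1(a) at each grid point, with a union bound on failures, proves Theorem 1(b).

Equation (6) also shows that the Mott region $\{\Delta>0\}$ is open and that the gap closes continuously at its boundary. Any point inside it is recognized in a time polynomial in $1/\Delta$. One halves $\varepsilon$ until the estimated gap exceeds its error, using failure probability $2^{-k}\delta$ in round $k$.

At unit filling, define $\gamma_c(V)$ as the infimum of the couplings with $\Delta>0$. It is finite for every $V>0$. Indeed, (5) is uniform in $c$, so the limits $c\to\infty$ and $N\to\infty$ commute. The gap therefore tends to its hard-core value, which is the first Bloch band gap [19] and is positive. The couplings that the algorithm recognizes as insulating give upper bounds on $\gamma_c(V)$, and these converge to it as $\varepsilon\to0$.

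The method gives no lower bound on $\gamma_c$, since a gap smaller than $\varepsilon$ need not vanish. If the gap closes with the Berezinskii-Kosterlitz-Thouless (BKT) singularity used in Ref. [4], the upper bounds converge only as $1/\ln^2(1/\varepsilon)$. This last rate is conditional on the BKT form, which none of our theorems uses.

*Simulations and experiment.—* Theorem 2 applies to ring energies obtained by any method. At unit filling and for the sizes of Ref. [4], it guarantees the following intervals at every coupling and depth.

| $N$ | Range of $(\Delta-\Delta_N)/E_r$ |
|---|---|
| 30 | $[-0.067,\ +0.023]$ |
| 50 | $[-0.040,\ +0.014]$ |
| 100 | $[-0.020,\ +0.007]$ |

Three ground-state energies on one ring thus bound the bulk gap without extrapolation. The intervals refer to zero-temperature addition energies, not to the crossing-point estimators of Ref. [4].

The chain behind Theorem 3 moves between complete world-line configurations and configurations with one pair of open ends. In this it resembles the worm algorithm [20], but our guarantee does not extend to existing worm codes.

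The proof of Theorem 3 does not use periodicity. It also covers a trap superposed on the lattice, as in the tubes of Refs. [3,4]. Theorem 2 requires a periodic potential.

*Conclusions.—* The Mott lobes of the 1D Bose gas, so far known through empirically controlled simulations, can be computed in the thermodynamic limit to any prescribed accuracy in polynomial time. The finite-size part of the error is at most $\nu E_r/N$ per edge, and this constant is optimal.

The result has definite limits. The degree of the polynomial in Theorem 3 is far too high for practical use, and we report no new numerical phase boundary. We also do not prove the predicted critical Luttinger parameter $K_c=2$, or that $\gamma_c(V)$ tends to the corresponding Lieb-Liniger coupling as $V\to0$. A finite-size certificate of superfluidity would make the critical line computable from both sides.

---

## Supplemental Material

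Below we treat (i) the thermodynamic limit, (ii) the lattice regularization, (iii) the doubling inequalities, (iv) the finite-size bounds and (v) the Monte Carlo calculation.

Without flux, the ground state over all wave functions is unique and positive, hence symmetric. Bose symmetry may therefore be ignored in variational arguments.

### Thermodynamic limit

Let $E_N^D(M)$ be the ground-state energy with hard walls at $0$ and $N$. Adjacent boxes do not interact, so $E^D$ is subadditive in $(N,M)$. By the standard argument [21], $E_N^D(M)/N$ converges to a continuous convex function $e(n)$ when $M/N\to n$.

Rings have the same limit, because

$$
E_N(M)\le E_N^D(M),\qquad E_{N+1}^D(M)\le E_N(M)+\frac{\pi^2M}{4N}.
$$

The first inequality is variational. For the second we follow Ref. [22] and multiply the periodic ground state by $\prod_j\chi(x_j)$. Here $\chi(x)$ equals $\sin(\pi x/2)$ on $[0,1]$, $1$ on $[1,N]$, and $\cos[\pi(x-N)/2]$ on $[N,N+1]$.

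Since $\chi(x)^2+\chi(x+N)^2=1$ on $[0,1]$, the norm and potential energy are unchanged and the interaction energy does not increase. The kinetic energy increases by $\pi^2/4$ times the mean number of particles in one period, which is $M/N$.

### Lattice regularization

Fix an integer $q\ge3$, and set $h=1/q$ and $\Lambda=h\mathbb Z/N\mathbb Z$. We use

$$
H^h=\sum_{x\in\Lambda}\Big[\frac{2b_x^\dagger b_x-b_{x+h}^\dagger b_x-b_x^\dagger b_{x+h}}{h^2}+V(x)b_x^\dagger b_x+\frac ch\,b_x^{\dagger2}b_x^2\Big]. \tag{S1}
$$

On $\ell^2(\Lambda^M)$, its interaction is the multiplication operator $W_h=(2c/h)\sum_{i<j}\mathbf 1[y_i=y_j]$. We write $W$ for the interaction in (1). Of the potential we use only $0\le V(x)\le V$ and $|V'(x)|\le\pi V$.

Let $E$ and $E^h$ be the continuum and lattice ground-state energies. Both are at most $\bar E=MV+cM^2$, and so are their kinetic and interaction parts.

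**Lemma 1.** *If $\eta=2cMh\le1$, then*

$$
|E^h-E|\le3\bar E\sqrt\eta+\pi VMh+h^2\bar E^2/6. \tag{S2}
$$

*Proof.* Let $\Psi$ be the normalized continuum ground state. Set $\phi(y)=h^{-M/2}\int_{Q_y}\Psi$, where $Q_y=y+[0,h)^M$.

The Poincaré inequality on a cube gives $\|\phi\|^2\ge1-h^2\bar E/\pi^2$. The lattice kinetic energy of $\phi$ is at most the kinetic energy of $\Psi$, because $\|\Psi(\cdot+he_j)-\Psi\|\le h\|\partial_j\Psi\|$. By Jensen's inequality, the other two energies of $\phi$ are at most the expectations in $\Psi$ of the corresponding step functions. For the external potential, this adds at most $\pi VMh$.

For the interaction, we integrate $\partial_i\Psi$ from $x_j$ to $x_i$ inside their common cell and obtain

$$
\Big(\frac1h\int_{x_i,x_j\text{ in one cell}}|\Psi|^2\Big)^{1/2}\le\Big(\int_{x_i=x_j}|\Psi|^2\Big)^{1/2}+\sqrt h\,\|\partial_i\Psi\|. \tag{S3}
$$

Minkowski's inequality over the pairs gives $\langle W_h\rangle^{1/2}\le\langle W\rangle^{1/2}+(\eta\bar E)^{1/2}$. The interaction therefore adds at most $3\bar E\sqrt\eta$. Altogether,

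$$
E^h(1-h^2\bar E/6)\le E+3\bar E\sqrt\eta+\pi VMh. \tag{S4}
$$

Conversely, let $\phi$ be the normalized lattice ground state. With $t(s)=\max(0,1-|s|)$, define

$$
\Phi(x)=h^{-M/2}\sum_y\phi(y)\prod_jt\big((x_j-y_j)/h\big).
$$

Let $\nabla_j$ be the lattice difference quotient. Then

$$
\|\Phi\|^2=\Big\langle\phi,\prod_j\big(1-h^2\nabla_j^\dagger\nabla_j/6\big)\phi\Big\rangle\ge1-h^2\bar E/6 .
$$

Jensen's inequality gives $\|\partial_j\Phi\|\le\|\nabla_j\phi\|$ and $|\Phi|^2\le h^{-M}\sum_y|\phi(y)|^2\prod_jt$. The external potential again adds at most $\pi VMh$.

Set $F(s)^2=h^{-1}\sum_{y_i=y_j+s}|\phi(y)|^2$. The triangle inequality gives $|F(\pm h)-F(0)|\le\sqrt h\,\|\nabla_i\phi\|$, and hence

$$
\int_{x_i=x_j}|\Phi|^2\le\tfrac23F(0)^2+\tfrac16F(h)^2+\tfrac16F(-h)^2\le\big(F(0)+\sqrt h\,\|\nabla_i\phi\|\big)^2 .
$$

This is the counterpart of (S3). Thus (S4) also holds with $E$ and $E^h$ exchanged. Since both are at most $\bar E$, (S2) follows. ∎

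### Doubling the ring

**Lemma 2.** *For $N\ge1$ and $M\ge0$,*

$$
0\le E_{2N}(2M)-2E_N(M)\le\frac{\pi^2M}{2N^2}, \tag{S5}
$$

$$
E_{2N}(2M+1)\ge E_N(M)+E_N(M+1). \tag{S6}
$$

*Proof.* By Lemma 1, it suffices to prove both statements for (S1) and let $h\to0$. All energies in this proof are lattice energies.

Take two copies, $b_{1,x}$ and $b_{2,x}$, of the ring of length $N$. For a $2\times2$ unitary $S$, define $H[S]$ by replacing the hopping across one bond with

$$
-h^{-2}\sum_{s,s'}S_{ss'}\,b_{s,0}^\dagger b_{s',N-h}+\text{h.c.}
$$

At each site, introduce the modes

$$
\alpha=\frac{b_1+b_2}{\sqrt2},\qquad \beta=\frac{i(b_1-b_2)}{\sqrt2}.
$$

The other one-body terms keep their form. The interaction becomes

$$
b_1^{\dagger2}b_1^2+b_2^{\dagger2}b_2^2=\tfrac12\big(\alpha^{\dagger2}\alpha^2+\beta^{\dagger2}\beta^2\big)+2\alpha^\dagger\alpha\,\beta^\dagger\beta-\tfrac12\big(\alpha^{\dagger2}\beta^2+\beta^{\dagger2}\alpha^2\big).
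$$

Because $c>0$, its off-diagonal elements in the occupation basis of $(\alpha,\beta)$ are nonpositive. We need four choices of $S$, expressed with Pauli matrices.

| $S$ | $S$ in the modes $(\alpha,\beta)$ | System |
|---|---|---|
| $1$ | $1$ | two independent rings |
| $\sigma_x$ | $\sigma_z$ | one ring of length $2N$ |
| $i\sigma_z$ | $i\sigma_y$ | two rings with fluxes $\pm\pi/2$ |
| $\sigma_y$ | $\sigma_x$ | one ring of length $2N$ |

In the last row, the two joining bonds carry the phases $i$ and $-i$. The total flux vanishes, so a gauge transformation removes them.

In the second column, taking entrywise absolute values sends row two to row one, and row three to row four. Replacing a trial vector by its entrywise modulus therefore shows that, at fixed total particle number,

$$
\min H[\sigma_x]\ge\min H[1],\qquad \min H[\sigma_y]\le\min H[i\sigma_z]. \tag{S7}
$$

We next identify $\min H[1]$. Set $A^\dagger=\sum_x\alpha_x^\dagger$ and $B^\dagger=\sum_x\beta_x^\dagger$. The operator

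$$
A^{\dagger2}+B^{\dagger2}=2\Big(\sum_xb_{1,x}^\dagger\Big)\Big(\sum_xb_{2,x}^\dagger\Big)
$$

adds exactly one particle to each copy.

For total number $2M+1$, the vector $(A^\dagger+B^\dagger)(A^{\dagger2}+B^{\dagger2})^M|0\rangle$ is strictly positive in the occupation basis of $(\alpha,\beta)$. It lies in the sectors where the two copies hold $M$ and $M+1$ particles. The matrix $H[1]$ has a nonnegative ground state, which must overlap this vector. Since $H[1]$ conserves the number in each copy, $\min H[1]=E_N(M)+E_N(M+1)$. Together with (S7), this proves (S6).

For total number $2M$, note that exchanging the copies acts as $(-1)^{N_\beta}$, where $N_\beta$ counts the $\beta$ particles. Symmetrizing a product of two ring ground states shows that $\min H[1]$ is attained with $N_\beta$ even. On that block, $(A^{\dagger2}+B^{\dagger2})^M|0\rangle$ is strictly positive. The same overlap argument gives $\min H[1]=2E_N(M)$, and hence the lower bound in (S5).

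Finally, spread a flux $\theta$ evenly over a ring and use the real zero-flux ground state as a trial state. The energy rises by at most

$$
2Mh^{-2}\big[1-\cos(\theta h/N)\big]\le M\theta^2/N^2 .
$$

Taking $\theta=\pm\pi/2$ gives $\min H[i\sigma_z]\le2E_N(M)+\pi^2M/2N^2$. The second inequality of (S7) now gives the upper bound in (S5). ∎

### Finite-size bounds

We prove Theorem 2. Set $N_k=2^kN$, $M_k=2^kM$ and

$$
X_k=E_{N_{k+1}}(M_{k+1})-2E_{N_k}(M_k).
$$

By (S5), $0\le X_k\le\pi^2n/2N_k$. Telescoping gives

$$
e(n)-\frac{E_N(M)}N=\sum_{k\ge0}\frac{X_k}{2N_k}\in\Big[0,\frac{\pi^2n}{3N^2}\Big],
$$

which is (2).

Write $r_N(M)=Ne(M/N)-E_N(M)$, so that $0\le r_N(M)\le\pi^2M/3N^2$. By definition,

$$
\begin{aligned}
N\big[e(n+1/N)-e(n)\big]&=\mu_+^N+r_N(M+1)-r_N(M),\\
N\big[e(n)-e(n-1/N)\big]&=\mu_-^N+r_N(M)-r_N(M-1).
\end{aligned} \tag{S8}
$$

By convexity of $e$, the first left side is at least $\mu_+(n)$ and the second is at most $\mu_-(n)$. This gives the upper bound in (3) and the lower bound in (4).

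Now apply (S8) to $(N_k,M_k)$ and let $k\to\infty$. The remainders vanish and the left sides tend to the one-sided derivatives of $e$. Hence $\mu_\pm^{N_k}\to\mu_\pm(n)$.

On the other hand, (S6) applied with $M_k$ and with $M_k-1$ gives

$$
\mu_+^{N_{k+1}}\ge\mu_+^{N_k}-X_k,\qquad \mu_-^{N_{k+1}}\le\mu_-^{N_k}+X_k .
$$

Since $\sum_kX_k\le\pi^2n/N$, the remaining two bounds follow. ∎

### Monte Carlo calculation

We prove Theorem 3 using the following result.

**Theorem (Jerrum, Sinclair and Vigoda [18]).** *A randomized algorithm approximates the permanent of any nonnegative rational matrix within a factor $e^{\pm\zeta}$, with probability at least $3/4$. Its running time is polynomial in the input length and $1/\zeta$.*

We take $\zeta=1$. The median of $O(1+\ln(1/\delta))$ runs reduces the failure probability to $\delta$. To keep the entries rational, we round each $V(x)$ within $[0,V]$ by at most $h$. This shifts $E^h$ by at most $Mh$.

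*Transfer matrix.* On $\ell^2(\Lambda^M)$, write $H^h=H_0+W_h$ with $H_0=\sum_j\mathsf k_j$ and $\mathsf k=\nabla^\dagger\nabla+V(x)$. Define

$$
\Gamma=M(4h^{-2}+V)+cM^2/h\ \ge\ \|H_0\|+\|W_h\| .
$$

Choose an integer $\ell$ so large that $\tau=h/(2c\ell)$ satisfies $\tau\Gamma\le1/4$. The one-body matrix $P=1-\tau\mathsf k$ then has nonnegative entries, and its spectrum lies in $[0,1]$.

Give every site $\ell$ channels, and let each particle choose one uniformly and independently. Let $D(y)$ be the probability that no two particles share both a site and a channel.

The expected number of such coincidences is $w(y)=\tau W_h(y)\le1/4$. The coincidences are pairwise independent, so inclusion-exclusion gives

$$
1-w\le D\le1-w+w^2/2. \tag{S9}
$$

Set $T=D^{1/2}P^{\otimes M}D^{1/2}$. This matrix is positive semidefinite, has nonnegative entries and has norm at most one.

Put $s=1-D^{1/2}$ and $\kappa=1-P^{\otimes M}$. From (S9) and the spectrum of $P$,

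$$
0\le s\le w,\qquad |2s-w|\le w^2,\qquad 0\le\kappa\le\tau H_0,\qquad \|\kappa-\tau H_0\|\le\tfrac12\tau^2\|H_0\|^2 .
$$

The identity $T=1-2s-\kappa+s(1-\kappa)s+s\kappa+\kappa s$ then gives

$$
\|T-1+\tau H^h\|\le2\tau^2\Gamma^2 .
$$

The largest eigenvalue $\lambda$ of $T$ thus obeys $|\lambda-1+\tau E^h|\le2\tau^2\Gamma^2$. In particular, $0\le1-\lambda\le3\tau\Gamma/2\le3/8$. Since $|\ln(1-x)+x|\le x^2$ on $[0,1/2]$,

$$
\big|\tau^{-1}\ln\lambda+E^h\big|\le5\tau\Gamma^2. \tag{S10}
$$

Let $\mathbf 1$ be the all-ones vector. For an integer $R\ge1$, define

$$
Z=\langle\mathbf 1,\,D\,(P^{\otimes M}D)^R\,\mathbf 1\rangle=\langle D^{1/2}\mathbf 1,\,T^RD^{1/2}\mathbf 1\rangle .
$$

The top eigenvector of $T$ can be chosen nonnegative and normalized, so its entries sum to at least one. Since $3/4\le D\le1$,

$$
\tfrac34\lambda^R\le Z\le(Nq)^M\lambda^R. \tag{S11}
$$

*Permanent.* Build a directed graph with $M$ sources, $M$ sinks and layers $0,\dots,R$. Each layer has one vertex $(x,\sigma)$ for every site $x$ and channel $\sigma$. The edges are as follows.

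- Every source is joined to every vertex of layer $0$, with weight $1/\ell$.
- Vertex $(x,\sigma)$ is joined to $(x',\sigma')$ in the next layer, with weight $P_{xx'}/\ell$.
- Every vertex of layer $R$ is joined to every sink, with weight $1$.

Consider the families of $M$ vertex-disjoint paths from the sources to the sinks. At fixed positions, summing over the channels produces one factor $D$ per layer. The sinks can be assigned in $M!$ ways. The total weight of these families is therefore $M!\,Z$.

Let $\mathcal A$ have rows indexed by the sources and the layer vertices, and columns indexed by the layer vertices and the sinks. Its entries are the edge weights, together with $\mathcal A_{vv}=1$ for every layer vertex $v$.

A nonzero term of the permanent traces disjoint paths from the sources to the sinks. The graph has no cycles, so every unused vertex must be matched to itself. Conversely, each family of paths arises from exactly one term. Hence

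$$
\operatorname{per}\mathcal A=M!\,Z .
$$

The matrix $\mathcal A$ is nonnegative and has dimension $M+(R+1)\ell Nq$.

*Total error.* Let $\hat p$ be the estimate of $\operatorname{per}\mathcal A$, and return $\hat E=-(R\tau)^{-1}\ln(\hat p/M!)$. By (S2), (S10) and (S11), with probability at least $1-\delta$,

$$
|\hat E-E|\le\Big[3\bar E\sqrt{2cMh}+(\pi V+1)Mh+\frac{h^2\bar E^2}{6}\Big]+5\tau\Gamma^2+\frac{M\ln(Nq)+1}{R\tau}.
$$

First choose $q$ so that $2cMh\le1$ and the bracket is at most $\varepsilon/3$. Then choose $\ell$ so that $\tau\Gamma\le1/4$ and the second term is at most $\varepsilon/3$. Finally, choose $R$ so that the third term is at most $\varepsilon/3$.

Each of these integers is polynomial in $N$, $M$, $V$, $c$, $1/c$ and $1/\varepsilon$, and so is the dimension of $\mathcal A$. This proves Theorem 3. ∎
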